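\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\V{{\mathbb V}}
\newcommand\p{\partial}
\newcommand\e{\epsilon}
\newcommand\fn{\mathfrak{n}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fu{\mathfrak{u}}
\newcommand\so{\mathfrak{so}}
\newcommand\co{\mathfrak{co}}
\newcommand\W{\mathcal{W}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title[Submaximal Noether symmetry]{Submaximal Noether symmetry\\ of regular Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the algebra of Noether point symmetries of a regular first order Lagrangian with $m\ge2$ degrees of freedom has dimension $\frac12(m^2+3m+6)$, or $\frac12(m^2+3m+2)$, or else at most $\frac12(m^2+m+4)$ for a definite Hessian and $\frac12(m^2+m+6)$ for an indefinite one. The last bounds must be raised by one in the signatures $(6,0)$ and $(3,2)$. All these dimensions are attained. We also classify the Lagrangians above the general bounds: they are the Newtonian and relativistic free particles and eight models with $m\le6$.
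\end{abstract}

\maketitle

\section*{Introduction}

Let $L(t,q,v)$, $q,v\in\R^m$, be a smooth Lagrangian on an open set $U$. We assume that it is \emph{regular}, i.e.\ its Hessian in the velocities $v$ is nondegenerate. Changing the sign of $L$ if needed, the Hessian has signature $(r,s)$ with $r\ge s$, and we call $L$ \emph{definite} if $s=0$. Denote by $M$ the space-time, with coordinates $x=(t,q)$ and dimension $n=m+1$, and by $F(x,y)=y^0L(x,y^1/y^0,\dots,y^m/y^0)$ the homogeneous form of $L$.

A vector field $\xi$ on $M$ is a \emph{Noether symmetry} if its lift to $TM$ satisfies $\xi(F)=df$ for a function $f$ on $M$. By E.~Noether's theorem these fields correspond to the first integrals that are affine in the momenta and the energy. Their germs at a point of $U$ form a Lie algebra $\fn(L)$. Two Lagrangians are \emph{equivalent} if a local diffeomorphism of $M$ takes $F$ to $c\bar F+df$ with a constant $c\ne0$.

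For $m=1$ the possible sizes of $\fn(L)$ are well understood: the maximal dimension is 5 and the next is 3, see F.~Mahomed, A.~Kara, P.~Leach \cite{MKL} and A.~Gonz\'alez-L\'opez \cite{G2}. For $m\ge2$ the answer was known only for special classes of Lagrangians. The free particle, and the linear systems equivalent to it, have $\frac12(m^2+3m+6)$ Noether symmetries \cite{G1,Nd}. For Finsler metrics that are convex on the whole tangent space, V.~Matveev \cite{M} proved that the maximum $\binom{n+1}2$ is followed by $\binom n2+1$, or by 8 if $n=4$. In that setting the unit balls are compact and an invariant Riemannian metric is available. This fails already for the Lagrangians of Newtonian and relativistic mechanics. Gaps for symmetries with $f=0$ were studied by A.~Egorov \cite{Eg}.

To our knowledge, the gap problem for a general regular Lagrangian with $m\ge2$ has remained open. Our first result solves it in all dimensions and signatures. Throughout the paper we write
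$$
b=\binom{m+1}2,\qquad
\e=\begin{cases}0&\text{if $L$ is definite,}\\ 1&\text{if $L$ is indefinite.}\end{cases}
$$

\begin{theorem}\label{T1}
Let $L$ be a regular Lagrangian with $m\ge2$ degrees of freedom. Then $\dim\fn(L)$ equals $b+m+3$ or $b+m+1$, or else it is at most
\begin{itemize}
\item $b+2$, \ if $L$ is definite and $m\ne6$;
\item $b+3$, \ if $L$ is definite and $m=6$;
\item $b+3$, \ if $L$ is indefinite of signature other than $(3,2)$;
\item $b+4$, \ if $L$ has signature $(3,2)$.
\end{itemize}
In every signature the first two values and the corresponding bound are attained.
\end{theorem}

Our second result describes the Lagrangians with many symmetries. Let $\la\,,\ra$ be a scalar product of signature $(r,s)$ on $\R^m$. For a skew-symmetric operator $J$ whose square is a scalar, put
\begin{equation}\label{LJ}
L_J=\frac{\la v,v\ra}{2\,(1+\la Jq,v\ra)}.
\end{equation}

\begin{theorem}\label{T2}
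Suppose $m\ge2$ and $\dim\fn(L)>b+2+\e$. Then near generic points $L$ is equivalent to one of the following:
\begin{enumerate}
\item[(a)] the free particle $\frac12\la v,v\ra$, with $\dim\fn(L)=b+m+3$;
\item[(b)] $F=\sqrt{\gamma(y,y)}$ for a pseudo-Riemannian metric $\gamma$ of constant curvature on $M$, with $\dim\fn(L)=b+m+1$;
\item[(c)] the Lagrangian $L_J$, in one of the eight cases
\begin{center}
\begin{tabular}{c|c|c}
signature & $J$ & $\dim\fn(L)$\\ \hline
$(2,0),\ (4,0),\ (6,0)$ & $J^2=-1$ & $8,\ 15,\ 24$\\
$(2,2)$ & $J^2=-1$ & $15$\\
$(1,1),\ (2,2)$ & $J^2=1$ & $8,\ 15$\\
$(2,2),\ (3,2)$ & $J^2=0$, $\op{rank}J=2$ & $15,\ 19$
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

Thus for $m\ge3$ only the free particle is maximally symmetric. For $m=2$ there are two more maximal models, with the algebras $\mathfrak{su}(2,1)$ and $\mathfrak{sl}(3,\R)$. Their extremals are the chains of the flat CR and para-CR structures; these curves are known to be variational \cite{CMMM,KM2}. For $m=3$, a definite Lagrangian with more than 8 symmetries has either 12 or 10, and is of type (a) or (b) respectively.

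All statements are local. We fix a point of $U$, and ``generic'' refers to an open dense subset of a small neighborhood of it. The upper bounds also hold for the symmetries defined on all of a connected domain, since these embed into the algebra of germs.

The first values of the dimensions in Theorem \ref{T1} are as follows (for $m=5$ the last row refers to the signatures $(4,1)$ and $(3,2)$):

\begin{center}
\begin{tabular}{c||c|c|c|c|c|c|c}
$m$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$b+m+3$ & 8 & 12 & 17 & 23 & 30 & 38 & 47\\ \hline
$b+m+1$ & 6 & 10 & 15 & 21 & 28 & 36 & 45\\ \hline
definite bound & 5 & 8 & 12 & 17 & 24 & 30 & 38\\ \hline
indefinite bound & 6 & 9 & 13 & 18, 19 & 24 & 31 & 39
\end{tabular}
\end{center}

\section{The figuratrix and the basic estimate}\label{S1}

Noether symmetries are point symmetries of the Euler--Lagrange equations, a system of second order ODEs. Such a system carries a canonical Cartan connection \cite[\S4.4]{CS}. So its symmetries form a finite-dimensional algebra, and on a connected domain each of them is determined by a finite jet at any point. We shrink $U$ to the product of a ball in $M$ and a ball of velocities, on which all germs from $\fn(L)$ are defined. Restriction to open subsets of $U$ is then injective, so we may estimate $\dim\fn(L)$ at any point of $U$.

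For small $U$ the Legendre map $(x,v)\mapsto p=d_yF|_{y=(1,v)}$ embeds $U$ as a hypersurface
$$
\Sigma=\{p_0+H(x,p_1,\dots,p_m)=0\}\subset T^*M .
$$
Its fiber $\Sigma_x\subset T^*_xM$ is called the \emph{figuratrix}. The second fundamental form of $\Sigma_x$ is nondegenerate, of signature $(r,s)$ up to sign. The vector $y=y(p)=(1,v)$ annihilates $T_p\Sigma_x$, and $\la p,y\ra=F(y)$. The extremals of $L$ lift to the characteristics of $\Sigma$.

Along an extremal we have $\frac{d}{dt}\la p,\xi\ra=\xi(F)$. Hence $\xi(F)=df$ holds iff the function
$$
I=\la p,\xi\ra-f
$$
is constant on the characteristics, that is, iff its Hamiltonian vector field is tangent to $\Sigma$. Let $\fa$ be the space of all such $I$. Then $\dim\fa=\dim\fn(L)+1$.

Fix $x\in M$. The subspace $\fa_x\subset\fa$ given by $\xi(x)=0$, $f(x)=0$ has codimension at most $n+1$. For $I\in\fa_x$ the Hamiltonian field is tangent to $T_x^*M$, and it restricts there to the affine vector field $\rho(I)=-\p_xI\cdot\p_p$. So we get a linear map $\rho:\fa_x\to\mathfrak{aff}(\Sigma_x)$ into the algebra of affine vector fields tangent to the figuratrix. Therefore
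\begin{equation}\label{est}
\dim\fn(L)\le n+\dim\mathfrak{aff}(\Sigma_x)+\dim\op{Ker}\rho .
\end{equation}

\begin{prop}\label{P1}
If $\op{Ker}\rho\ne0$, then $\Sigma_x$ is contained in a paraboloid.
\end{prop}

\begin{proof}
Center the coordinates at our point and take $0\ne I\in\op{Ker}\rho$. By finite determinacy, the Taylor expansion of $I$ in $x$ has a lowest nonzero term $I_d(x,p)$. It is affine in $p$ and has degree $d\ge2$ in $x$. The terms of degree $d-1$ in the equation $\dot I=0$ give
$$
y(p)\cdot\p_xI_d(x,p)=0\quad\text{for all }p\in\Sigma_0 .
$$
Differentiating $d-2$ times along suitable constant vectors, we obtain a nonzero solution of degree 2. Write it as the symmetric bilinear form $B(p)=\la p,B_1\ra-B_0$ on $T=T_0M$, where $B_1\in S^2T^*\otimes T$ and $B_0\in S^2T^*$. Thus $B(p)(y,\cdot)=0$ for $p\in\Sigma_0$ and $y=y(p)$.

Now differentiate the identity $B(p)(y,y)=0$ along $\eta\in T_p\Sigma_0$. The terms containing the derivative of $y$ vanish, so $\la\eta,B_1(y,y)\ra=0$. This means that $B_1(y,y)$ is proportional to $y$. The vectors $y(p)$ span an open cone, so this holds for all $y$, and $B_1(y,y)=a(y)\,y$ for some $a\in T^*$. The identity becomes $a(y)F(y)=B_0(y,y)$.

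If $a=0$, then $B_1=0$ and $B_0=0$, which is excluded. So $F=B_0/a$ on the dense set $a(y)\ne0$. In linear coordinates with $a(y)=y^0$, this is the homogeneous form of a Lagrangian quadratic in $v$. Its figuratrix is a paraboloid.
\end{proof}

\section{The figuratrix is not a quadric}\label{S2}

We use the standard facts of affine differential geometry \cite[Ch.~II]{NS}. A nondegenerate hypersurface carries the Blaschke metric $h$, the affine normal, and the difference tensor $C=\nabla-\nabla^h$ of type $(1,2)$. With its index lowered, $C$ is a trace-free cubic form. An affine transformation rescales $h$ and the normal by constants and preserves $C$. By the theorem of Maschke, Pick and Berwald, for $m\ge2$ a connected hypersurface has $C\equiv0$ iff it lies in a quadric.

We also need a fact on representations of a connected complex reductive group. The closure of any orbit in the projectivization of a module contains the orbit of a highest weight line. The latter has strictly smaller dimension, unless the two orbits coincide.

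Suppose that $C\ne0$ at some $p\in\Sigma_x$. Consider the isotropy algebra of $p$ in $\mathfrak{aff}(\Sigma_x)$. It preserves $T_p\Sigma_x$ and the normal line, and it acts on $T_p\Sigma_x$ by elements of $\co(r,s)$ that annihilate $C$. This action is faithful. Indeed, an element acting trivially on the tangent space acts trivially on the normal line as well, because the second fundamental form is equivariant.

The identity acts on $C$ by a nonzero scalar. So the isotropy algebra embeds into the stabilizer of the line $[C]$ in $\so(r,s)$. The highest weight lines in $S^3_0\C^m$ are spanned by cubes of null vectors, and their orbits have dimension $m-2$. In the definite case the real tensor $C$ has nonzero norm, so it is not such a cube. Hence the orbit of $[C]$ has dimension at least $m-1-\e$, and
$$
\dim\mathfrak{aff}(\Sigma_x)\le m+\binom m2-(m-1-\e)=\binom m2+1+\e .
$$
By Proposition \ref{P1} the map $\rho$ is injective, and (\ref{est}) gives
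\begin{equation}\label{b1}
\dim\fn(L)\le m+1+\binom m2+1+\e=b+2+\e .
\end{equation}

\section{Quadrics and conformal structures}\label{S3}

From now on suppose $C\equiv0$ on $\Sigma$. Then every $\Sigma_x$ is an open part of a unique quadric $\{Q_x(p)=0\}$. The coefficients of $Q_x$ solve a linear system with a one-dimensional solution space, so they can be chosen smooth in $x$.

We use the lift of L.~Eisenhart \cite{Ei}, see also \cite{DBKP,CMMM}. Homogenize $Q$ with the help of a new momentum $p_u$. Since the second fundamental form is nondegenerate, we get a nondegenerate quadratic form $\tilde Q$. It is the inverse of a metric $g$ on $\tilde M=M\times\R(u)$, of dimension $m+2$ and of signature $(r+1,s+1)$ up to sign. The conformal class of $g$ is invariant under $k=\p_u$.

For $p\in\Sigma_x$ the vector $g^{-1}(p+du)$ is null, and it projects to a multiple of $y(p)$. Consequently
\begin{equation}\label{lift}
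F(y)=-\dot u,\quad\text{where $(y,\dot u)$ is the corresponding null lift of $y$.}
\end{equation}
A change $u\mapsto u+f(x)$ adds a differential to $F$, and a constant rescaling of $k$ rescales $F$. Thus the pair $([g],\R k)$ determines the family of quadrics, and hence the Lagrangian, up to equivalence.

The vector fields on $\tilde M$ commuting with $k$ have the form $\tilde\xi=\xi-f\,\p_u$, with $\xi$ and $f$ independent of $u$. Put $\tilde I=\la p,\xi\ra-fp_u$. The Poisson bracket $\{\tilde I,\tilde Q\}$ is a quadratic form in the momenta, and for $p_u=1$ it equals $\{I,Q\}$. It vanishes on $\Sigma$ iff it is divisible by $\tilde Q$, that is, iff $\tilde\xi$ is conformal. We conclude that
\begin{equation}\label{cent}
\fa=\{\text{conformal fields of $g$ commuting with }k\},\qquad \fn(L)=\fa/\R k .
\end{equation}

\section{The case of non-null $k$}\label{S4}

Consider an open set where $g(k,k)\ne0$. Normalize $g(k,k)=-1$, so that $g=\gamma-(du+\beta)^2$ for a metric $\gamma$ and a 1-form $\beta$ on $M$. By (\ref{lift}), $F=\beta\pm\sqrt{\gamma(y,y)}$. Elements of $\fa$ preserve the normalized metric and $k$. Hence the Noether symmetries are the Killing fields of $\gamma$ that preserve $d\beta$.

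If $\gamma$ has constant curvature and $d\beta=0$, we get model (b), with $\binom{n+1}2=b+m+1$ symmetries. In this case $g$ is locally the product of a space form and a line, so it is conformally flat.

Otherwise, as $n\ge3$, at some point one of the following tensors is nonzero: $d\beta$, the trace-free Ricci tensor of $\gamma$, or its Weyl tensor. We claim that the $SO(n,\C)$-orbit of this tensor has dimension at least $n-2$.

For $n\ne4$ the corresponding module is irreducible. Its highest weight orbit is the variety of null lines, of dimension $n-2$, or (only if $n\ge5$) the variety of null planes, of dimension $2n-7\ge n-2$. For $n=4$ the tensor is not annihilated by one of the two ideals $\mathfrak{sl}_2$ of $\so(4,\C)$. Then it is not annihilated by any Borel subalgebra of this ideal, so the orbit has dimension at least 2. This proves the claim.

Killing fields are determined by their 1-jets, and the isotropy annihilates our tensor. Therefore
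\begin{equation}\label{b2}
\dim\fn(L)\le n+\binom n2-(n-2)=b+2 .
\end{equation}

\section{The case of null $k$}\label{S5}

Now let $g(k,k)\equiv0$ on an open set. As in the study of metric projective structures in \cite{KM1}, we treat the conformally curved and the conformally flat metrics separately.

Suppose first that the Weyl tensor $W$ of $g$, of type $(1,3)$, is nonzero at a point $z$. Let $\tilde\xi\in\fa$ have zero 1-jet at $z$, and write $L_{\tilde\xi}\,g=2\lambda g$ and $a=d_z\lambda$. The Lie derivative of the Levi-Civita connection at $z$ is the tensor $Z\mapsto A_Z$, where
\begin{equation}\label{AZ}
A_ZX=a(Z)X+a(X)Z-g(Z,X)\,a^\sharp .
\end{equation}
We have $L_{\tilde\xi}W=0$ everywhere, and $L_{\tilde\xi}(\nabla W)=0$ at $z$. So $A_Z\cdot W=0$ for all $Z$. By Proposition \ref{PA}(i) of the Appendix, $a=0$. Then the 2-jet of the conformal field $\tilde\xi$ vanishes, and $\tilde\xi=0$.

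Thus the isotropy of $z$ in $\fa$ embeds into $\co(T_z\tilde M)$, and its image annihilates $k$ and $W$. By (\ref{cent}) and Proposition \ref{PA}(ii),
\begin{equation}\label{b3}
\dim\fn(L)\le (m+2)+\binom m2+1+\e-1=b+2+\e .
\end{equation}

Suppose next that $g$ is conformally flat. Then $\tilde M$ is locally the projectivized null cone of a space $\V$ of signature $(r+2,s+2)$. The conformal algebra is $\so(\V)$, and $k$ is given by an operator $K\in\so(\V)$.

At a point $[X]$ the value $g(k,k)$ is a nonzero multiple of $\la KX,KX\ra=-\la K^2X,X\ra$. This quadratic form vanishes on an open part of the null cone, so $K^2=c\cdot\op{Id}$. Rescaling $k$, we achieve $c\in\{0,\pm1\}$.

Let $[X_0]$ be our point. Since $k\ne0$ there, $X_0$ and $KX_0$ span a null plane. Choose a null vector $Y$ with $\la X_0,Y\ra=0$ and $\la KX_0,Y\ra=1$. Then $Y$ and $KY$ also span a null plane, and
$$
\la X_0,KY\ra=-1,\qquad \la KX_0,KY\ra=0 .
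$$
So these four vectors span a $K$-invariant subspace of signature $(2,2)$. Its orthogonal complement $E$ has signature $(r,s)$, and $J=K|_E$ satisfies $J^2=c$. Conversely, the same formulae extend any such $J$ to an operator $K$.

The vectors
$$
X=e^{uK}\bigl(X_0+q+tY+\tfrac12\la q,q\ra KY\bigr),\qquad q\in E,
$$
are null, and
$$
\la dX,dX\ra=\la dq,dq\ra+2\,du\,\bigl(dt+\la Jq,dq\ra\bigr).
$$
This metric is nondegenerate, so $(t,q,u)$ are local coordinates, and $k=\p_u$. By (\ref{lift}), $L$ is equivalent to the Lagrangian $L_J$ of (\ref{LJ}). It remains to compute the centralizer of $K$.

\smallskip
\emph{Case $c=\pm1$.} If $c=-1$, then $r,s$ are even and the centralizer is $\mathfrak{u}(\frac r2+1,\frac s2+1)$. If $c=1$, then $r=s$ and the centralizer is $\mathfrak{gl}(\frac m2+2,\R)$. In both cases
$$
\dim\fn(L)=\Bigl(\frac m2+2\Bigr)^2-1=b+3+\frac{m(6-m)}4 .
$$
This exceeds $b+2+\e$ exactly when $m=2$, or $m=4$, or $m=6$ and $\e=0$.

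\smallskip
\emph{Case $c=0$.} Here the image of $K$ is a null subspace of some even dimension $2j\ge2$. We have $\op{rank}J=2j-2\le s$, and so $m\ge4j-4$. The operator $K$ is the same as a null subspace of dimension $2j$ together with a nondegenerate bivector in it. By Witt's theorem $O(\V)$ is transitive on such pairs. The orbit of $K$ therefore has dimension
$$
2j(m+4-2j)-\binom{2j+1}2+\binom{2j}2=2j(m+3-2j).
$$
Since $\dim\so(\V)=b+3m+6$, we get
$$
\dim\fn(L)=b+3m+5-2j(m+3-2j),
$$
which decreases with $j$ in the admissible range.

For $j=1$ we have $J=0$. This is the free particle, with $b+m+3$ symmetries. For $j=2$ we need $s\ge2$, and the dimension is $b-m+9$. It exceeds $b+3$ only in the signatures $(2,2)$ and $(3,2)$. For $j\ge3$ we have $m\ge8$, and the dimension is at most $b-3m+23<b$.

Thus the conformally flat cases with null $k$ and $\dim\fn(L)>b+2+\e$ are precisely the models (a) and (c).

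\section{End of the proof and sharpness}\label{S6}

Let $\dim\fn(L)>b+2+\e$. By (\ref{b1}) all the figuratrices are quadrics, so the pair $([g],k)$ is defined. The set $\{g(k,k)\ne0\}$ and the interior of its complement have a dense union. On the first set, (\ref{b2}) forces $L$ to be of type (b), so $W=0$ there. On the second, $W=0$ by (\ref{b3}).

Hence $g$ is conformally flat, and $\fa$ is the centralizer of an operator $K\in\so(\V)$. In particular, the dimension of the local symmetry algebra is the same at all points. The condition $g(k,k)=0$ is algebraic on the null cone, so either it holds identically or it fails on a dense set. In the first case Section \ref{S5} gives (a) or (c), and in the second Section \ref{S4} gives (b). This proves Theorem \ref{T2}.

In the list (c), the dimension 8 equals $b+m+3$ for $m=2$, and 15 equals $b+m+1$ for $m=4$. The remaining values are $19=b+4$ in signature $(3,2)$ and $24=b+3$ in signature $(6,0)$. This gives the bounds of Theorem \ref{T1} and shows that the two exceptional bounds are sharp. The models (a) and (b) exist in every signature.

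It remains to realize $b+2+\e$. Choose a vector $0\ne e\in\R^m$, null if $\e=1$, and consider
$$
L=\tfrac12\la v,v\ra+\tfrac12\la e,q\ra^2 .
$$
It has the following independent Noether symmetries:
\begin{itemize}
\item the $2m$ fields $\varphi(t)\cdot\p_q$, where $\ddot\varphi=\la e,\varphi\ra\,e$;
\item the time translation $\p_t$;
\item the $\binom{m-1}2$ fields $Aq\cdot\p_q$, where $A\in\so(r,s)$ and $Ae=0$;
\item if $\e=1$, the field $2t\,\p_t+(q+Aq)\cdot\p_q$, where $A\in\so(r,s)$ is a fixed operator with $Ae=2e$.
\end{itemize}
Their number is $2m+1+\binom{m-1}2+\e=b+2+\e$. The lift of $L$ is the plane wave
$$
g=\la dq,dq\ra+2\,du\,dt+\la e,q\ra^2dt^2 .
$$
Its Weyl tensor is nonzero, because the form $\la e,q\ra^2$ is not a multiple of $\la q,q\ra$. By (\ref{b3}) there are no other symmetries. Theorem \ref{T1} is proved.

\appendix
\section{Annihilator of a Weyl tensor and a null vector}

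Annihilators of Weyl tensors in $\co$ were studied by B.~Kruglikov and D.~The \cite{KT} and, in definite and Lorentzian signature, by B.~Doubrov and D.~The \cite{DT}. Part (i) below, and the reduction to a highest weight vector in part (ii), are known from \cite{KT}. We need a version in which a null vector is also fixed, and we give the complete proof.

\begin{prop}\label{PA}
Let $(T,g)$ have signature $(r+1,s+1)$, where $r\ge s$ and $r+s=m\ge2$. Let $W\ne0$ be a Weyl tensor of type $(1,3)$ on $T$, and let $k\ne0$ be a null vector.
\begin{enumerate}
\item[(i)] If the operators (\ref{AZ}) annihilate $W$ for all $Z$, then $a=0$.
\item[(ii)] The algebra $\fh=\{A\in\co(T):Ak=0,\ A\cdot W=0\}$ has dimension at most $\binom m2+1+\e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\W$ be the module of Weyl tensors. We identify them with tensors of type $(0,4)$, keeping in mind that $\op{Id}$ acts on $\W$ by $-2$. Over $\C$ this module is irreducible for $m\ge3$, and for $m=2$ it has two non-isomorphic summands. In all cases the highest weight vectors are the squares of null 2-planes.

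(i) Work over $\C$. For null $X$ and $Y\perp X$ we compute
$$
(A_X\cdot W)(X,Y,X,Y)=-4\,a(X)\,W(X,Y,X,Y).
$$
If $a\ne0$, then by density $W(X,Y,X,Y)=0$ for all such $X,Y$. The Weyl tensors with this property form a submodule. It contains no square of a null plane, as one sees by taking for $X,Y$ a basis of a dual null plane. So this submodule is zero, which contradicts $W\ne0$.

(ii) Write $T=\R k\oplus E\oplus\R\ell$, where $\ell$ is null, $g(k,\ell)=1$ and $E=\{k,\ell\}^\perp$. Define $B\in\so(T)$ by $Bk=-k$, $B|_E=0$, $B\ell=\ell$, and put $D=\op{Id}+B$. The annihilator of $k$ in $\co(T)$ is
$$
\fq=(\so(E)\oplus\R D)\ltimes\fu,\qquad \fu=k\wedge E,\qquad \dim\fq=\binom m2+1+m .
$$
It projects isomorphically onto the parabolic subalgebra of $\so(T)$ that preserves $\R k$. Let $\W_j$, $|j|\le2$, be the eigenspace of $-B$ in $\W$ with eigenvalue $j$. Then $\fu\cdot\W_j\subset\W_{j+1}$, and $D$ acts on $\W_j$ by $-2-j$. The joint kernel of $\fu$ is $\W_2\simeq S^2_0E$.

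Complexify. The dimension of the annihilator in $\fq$ is an upper semicontinuous function on $P(\W)$, invariant under the parabolic subgroup. Take a Borel subgroup of $SO(T_\C)$ inside this parabolic. By Borel's fixed point theorem, the closure of its orbit through $[W]$ contains a highest weight line. This line is spanned by $W_0=(k\wedge e)^2$ for a null $e\in E_\C$.

If $A\in\fq$ annihilates $W_0$, then the $\so(E)$-component of $A$ preserves the line $\C e$. This condition defines a subalgebra of codimension $m-2$. The subalgebra contains $D$, and $D\cdot W_0=-4W_0$. Hence
$$
\dim\fh\le\dim\fq-(m-2)-1=\binom m2+2 .
$$
This settles the case $\e=1$.

Now let $E$ be definite, and work over $\R$. Assume that $\dim\fh=\binom m2+2$. Put $\fh_+=\fh\cap\fu$ and $d=\dim\fh_+$. Let $\fh_0$ be the projection of $\fh$ to $\so(E)\oplus\R D$. Then $\dim\fh=d+\dim\fh_0$, so $d\ge1$.

Take $0\ne k\wedge e\in\fh_+$. As $e$ is not null, the elements $k\wedge e$, $B$, $\ell\wedge e$ span an algebra $\mathfrak{sl}_2$. So the kernel of $k\wedge e$ lies in $\W_0\oplus\W_1\oplus\W_2$. Thus the lowest nonzero component $W_j$ of $W$ has $j\ge0$, and it is annihilated by $\fh_0$. The compact algebra $\so(E)$ has imaginary eigenvalues on $\W_j$, while $D$ acts there by a nonzero real scalar. It follows that $\fh_0\subset\so(E)$.

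The algebra $\fh_0$ preserves the subspace $\fh_+\subset\fu\simeq E$. Therefore
$$
\dim\fh\le d+\binom m2-d(m-d),
$$
which forces $d=m$. Then $W\in\W_2$ is a nonzero trace-free quadratic form on $E$. Its eigenspaces are proper subspaces preserved by $\fh_0$, so $\dim\fh_0\le\binom m2-(m-1)$. We obtain $\dim\fh\le\binom m2+1$, contrary to the assumption.
\end{proof}

\end{document}
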